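\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{{\mathcal G}}
\newcommand{\Dh}{D_{\rm hom}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of a homogenization limit]{A short proof of the
homogenization limit for degenerate cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The homogenization theorems of J\"ungel and Ptashnyk for degenerate
cross-diffusion systems with entropy structure are proved by an elementary
argument. Oscillating coefficients and perforated domains, with local or nonlocal
degeneracy, are all covered by two lemmas on a scalar conservation law. Strong
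convergence follows from the Arzel\`a--Ascoli theorem and monotonicity, and the
limit flux is identified by one oscillating test function. No two-scale
convergence, estimates of time translates, or degenerate unit-cell problems are
needed. The effective tensor turns out to be the product of the microscopic
diffusion matrix and the classical homogenized matrix, and one of the original
assumptions is removed.
\end{abstract}

\keywords{Periodic homogenization, cross diffusion, perforated domain,
oscillating test functions, entropy method}

\subjclass[2020]{35B27, 35K51, 35K59, 35K65}

\maketitle

\section{Introduction}

In a mixture of several species, such as ions in a membrane channel or cells in a
tissue, the gradient of one concentration can drive a flux of another. The
diffusion matrix of the resulting parabolic system is often indefinite, and the
analysis rests on an entropy structure \cite{BDPS10,Jue15,ZaJu17}. If the mixture
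moves through a composite or porous material with a small period $\eps$, one
wishes to replace the system by an effective one, obtained in the limit
$\eps\to0$.

For linear equations, this limit is classical. It can be found by asymptotic
expansions \cite{BLP78}, by Tartar's oscillating test functions \cite{MuTa97}, or
by two-scale convergence \cite{All92,Ngu89}. Domains with holes were treated by
Cioranescu and Saint Jean Paulin \cite{CiSa79}. We refer to \cite{AlHu15} for
weakly coupled parabolic systems and to \cite{DKT26} for scalar equations with
degenerate coefficients.

For strongly coupled systems with entropy structure, the limit was established by
J\"ungel and Ptashnyk \cite{JuPt19}, and we know of no other proof. They consider
two geometries and two types of degeneracy. In each of the four cases, they
estimate time translates of the solutions, apply Simon's compactness theorem, and
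pass to the two-scale limit. In perforated domains, the extensions of different
nonlinear functions of the solution have to be compared. For degeneracies of
porous-medium type, the effective tensor is defined through a degenerate elliptic
system in the unit cell, which is solved by regularization under an extra
hypothesis.

In this paper, we derive all four cases from two observations on a single
equation $\pa_tu^\eps=\diver J^\eps+F^\eps$.
\begin{itemize}
\item The extension of $u^\eps$ by zero is compact in the dual of $H^1$. Hence, if
$u$ is its normalized weak limit, $\int(u^\eps-u)z^\eps\to0$ for every sequence
$(z^\eps)$ that is bounded in $L^2(0,T;H^1)$. Every strong convergence that we
need comes from a choice of $z^\eps$.
\item The flux has the form $J^\eps=P(x/\eps)\sum_jb_j^\eps\na z_j^\eps$ with
strongly convergent scalar factors $b_j^\eps$. These factors do not affect the
unit-cell problem, so the corrector of the linear operator $\diver(P\na\,\cdot\,)$
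identifies the limit flux. The matrix formed by the factors may be singular.
\end{itemize}
Both devices have precedents. The first one combines the use of the zero
extension, as in Meirmanov and Zimin \cite{MeZi11}, with the product and
monotonicity arguments of \cite{ACM17,Mou16}; a related combination appears in
\cite{COT25}. The second one is Tartar's method \cite{MuTa97}. That a scalar
unit-cell problem suffices was noticed in \cite{JuPt19} for the nonlocally
degenerate model. Our contribution is the reduction of both theorems of
\cite{JuPt19} to these devices. It shows that the effective tensor factorizes in
the locally degenerate case too, and that the extra hypothesis is unnecessary.

Section \ref{sec.main} contains the models and the two theorems, which are proved
in Sections \ref{sec.thm1} and \ref{sec.thm2}. The extension operator is recalled
in Appendix \ref{app.ext}. Appendix \ref{app.est} supplies the existence proof and
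the chain rule behind the entropy estimates, so that no result on cross-diffusion
systems has to be quoted. The proof of \cite[Theorem 1]{JuPt19} uses two
conditions that its statement leaves implicit. We state them, and we show in
Appendix \ref{app.ex} that the theorem is false without them.


\section{The microscopic models and the main results}\label{sec.main}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $T>0$, and let $Y$ be an
open rectangular cell with period lattice $\Lambda$. The reference hole $Y_0$ is a
possibly empty open Lipschitz set with $\overline{Y}_0\subset Y$ such that
$Y_1=Y\setminus\overline{Y}_0$ is connected. (The regularity of $\Omega$ and the
connectedness of $Y_1$ enter \cite{JuPt19} through the compact embedding and the
extension operator.) The domain $\Omega^\eps$ is obtained from $\Omega$ by
deleting $\eps(\overline{Y}_0+\xi)$ for all $\xi\in\Lambda$ with
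$\eps(\overline{Y}+\xi)\subset\Omega$. Let $P=\operatorname{diag}(P_1,\ldots,P_d)$
be bounded, measurable, and $Y$-periodic with $P_k\ge d_0>0$. We set
$P^\eps(x)=P(x/\eps)$, $\theta=|Y_1|/|Y|$, and $U_T=U\times(0,T)$ for any set $U$.
The microscopic problem is
\begin{equation}\label{micro}
\begin{aligned}
  &\pa_tu_i^\eps=\diver J_i^\eps+f_i(u^\eps),\quad
  J_i^\eps=P^\eps\sum_{j=1}^na_{ij}(u^\eps)\na u_j^\eps
  \quad\mbox{in }\Omega_T^\eps,\\
  &J_i^\eps\cdot\nu=0\ \mbox{ on }\pa\Omega^\eps,\quad
  u_i^\eps(0)=u_i^0\ \mbox{ in }\Omega^\eps,\quad i=1,\ldots,n.
\end{aligned}
\end{equation}
The two settings of \cite{JuPt19} are (i) $Y_0=\emptyset$ and (ii) $P=I$. We treat
them together.

By the Lax--Milgram lemma, there is for each $k=1,\ldots,d$ a unique
$w^k\in H^1_{\rm per}(Y_1)$ with zero mean such that
\begin{equation}\label{cell}
  \int_{Y_1}P(e_k+\na w^k)\cdot\na\varphi\,dy=0
  \quad\mbox{for all }\varphi\in H^1_{\rm per}(Y_1).
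\end{equation}
The classical homogenized matrix is given by
\begin{equation}\label{Dhom}
  \Dh e_k=\frac{1}{|Y_1|}\int_{Y_1}P(e_k+\na w^k)\,dy.
\end{equation}
It is symmetric, since $e_m\cdot\Dh e_k$ equals the mean of
$(e_m+\na w^m)\cdot P(e_k+\na w^k)$ by \eqref{cell}. The macroscopic problem is
\begin{equation}\label{macro}
\begin{aligned}
  &\pa_tu_i=\diver J_i+f_i(u),\quad
  J_i=\Dh\sum_{j=1}^na_{ij}(u)\na u_j\quad\mbox{in }\Omega_T,\\
  &J_i\cdot\nu=0\ \mbox{ on }\pa\Omega,\quad
  u_i(0)=u_i^0\ \mbox{ in }\Omega,\quad i=1,\ldots,n.
\end{aligned}
\end{equation}

Let $U=\Omega^\eps$ or $U=\Omega$, and let $J$ and $F$ be square integrable on
$U_T$. We say that $u:U\times[0,T]\to[0,1]$ solves $\pa_tu=\diver J+F$ with no-flux
condition and initial datum $u^0$ if
\begin{equation}\label{weak}
  \int_U(u(t)-u^0)\varphi\,dx=\int_0^t\int_U(F\varphi-J\cdot\na\varphi)\,dxd\tau
  \quad\mbox{for all }t\in[0,T],\ \varphi\in H^1(U).
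\end{equation}
This is equivalent to the usual formulation with $\pa_tu\in L^2(0,T;H^1(U)')$,
test functions in $L^2(0,T;H^1(U))$, and $u(0)=u^0$ in $H^1(U)'$. We write
$V^\eps=L^2(0,T;H^1(\Omega^\eps))$, denote by $\chi^\eps$ the characteristic
function of $\Omega^\eps$, and by $\overline{z}$ the standard extension of a
function $z$ from $\Omega^\eps$ to $\Omega$ (see Appendix \ref{app.ext}).

\subsection*{Local degeneracy}

The assumptions on $A=(a_{ij})$, $f$, and $u^0$ are as follows.
\begin{itemize}
\item[\bf A1.] Entropy: $\dom\subset(0,1)^n$ is open and convex, $h\in C^2(\dom)$
is convex, and $h':\dom\to\R^n$ is bijective.
\item[\bf A2.] Degeneracy: For some $\alpha>0$ and $s_1,\ldots,s_n>-1$, we have
$z^\top h''(u)A(u)z\ge\alpha\sum_iu_i^{2s_i}z_i^2$ for $u\in\dom$, $z\in\R^n$.
\item[\bf A3.] Coefficients: The functions
$\widehat a_{ij}(u)=a_{ij}(u)/((s_j+1)u_j^{s_j})$ belong to $C^0(\overline\dom)$.
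\item[\bf A4.] Reactions: $f\in C^0(\overline\dom;\R^n)$, and
$f\cdot h'\le C_f(1+h)$ in $\dom$ for some $C_f>0$.
\item[\bf A5.] Initial datum: $u^0:\Omega\to\dom$ is measurable.
\end{itemize}
As $h$ is bounded from below, we may add a constant and suppose that $h\ge0$.

\begin{definition}\label{def1}
A weak solution of \eqref{micro} is a function $u^\eps$ with values in
$\overline\dom$ and $(u_j^\eps)^{s_j+1}\in V^\eps$ whose components satisfy
\eqref{weak} with $F=f_i(u^\eps)$ and
$$
  J=J_i^\eps=P^\eps\sum_{j=1}^n\widehat a_{ij}(u^\eps)\na(u_j^\eps)^{s_j+1}.
$$
For \eqref{macro}, the pair $(\Omega^\eps,P^\eps)$ is replaced by $(\Omega,\Dh)$.
\end{definition}

The entropy method yields weak solutions that obey the entropy bound
\begin{equation}\label{bound}
  \sup_{\eps}\|\na(u_i^\eps)^{s_i+1}\|_{L^2(\Omega_T^\eps)}<\infty,
  \quad i=1,\ldots,n;
\end{equation}
we prove this in Lemma \ref{lem.ex}.

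\begin{theorem}[Local degeneracy]\label{thm1}
Let Assumptions A1--A5 hold, and let $(u^\eps)$ be any family of weak solutions of
\eqref{micro} obeying \eqref{bound}. Then, along a subsequence $\eps\to0$,
$$
  \overline{u_i^\eps}\to u_i,\quad
  \overline{(u_i^\eps)^{s_i+1}}\to u_i^{s_i+1}
  \quad\mbox{strongly in }L^p(\Omega_T)\mbox{ for all }p<\infty,
$$
and $u$ is a weak solution of \eqref{macro}. In particular,
$u_i^{s_i+1}\in L^2(0,T;H^1(\Omega))$ and $\pa_tu_i\in L^2(0,T;H^1(\Omega)')$.
Moreover, $u_i\in C^0([0,T];L^2(\Omega))$, so the initial datum is attained in
$L^2(\Omega)$.
\end{theorem}

This is \cite[Theorem 1]{JuPt19}, since the effective tensor defined there equals
the one in \eqref{macro} (Lemma \ref{lem.cell}). Assumption A6 of \cite{JuPt19},
namely $(h''A)_{ij}\le Cu_i^{s_i}u_j^{s_j}$, is not required.

Let us explain the two conditions that are implicit in \cite{JuPt19}. First, the
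theorem there speaks of weak solutions, and it is proved for the solutions of
\cite[Lemmas 4 and 5]{JuPt19}, which obey \eqref{bound}. Second, Assumption A3 is
stated there as the continuity of $A$ together with $|a_{ij}|\le Cu_j^{s_j}$ for
$s_j>0$, while the proof starts from the convergence
$\widehat a_{ij}(u^\eps)\to\widehat a_{ij}(u)$, for which our form of A3 is
needed. (If all $s_j\le0$, as in the examples of \cite{JuPt19}, A3 follows from
$A\in C^0(\overline\dom)$.) Neither condition can be dropped; see
Appendix \ref{app.ex}.

\subsection*{Nonlocal degeneracy}

The second model describes ion transport with volume filling. With constants
$D_i>0$, it is given by
\begin{equation}\label{ion}
  a_{ij}(u)=D_i(\delta_{ij}u_{n+1}+u_i),\quad u_{n+1}=1-\sum_{i=1}^nu_i,\quad f=0.
\end{equation}

\begin{definition}\label{def2}
A weak solution of \eqref{micro}, \eqref{ion} is a function $u^\eps$ with
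$u_1^\eps,\ldots,u_{n+1}^\eps\ge0$ such that $r^\eps=(u_{n+1}^\eps)^{1/2}$ and
$r^\eps u_i^\eps$ belong to $V^\eps$ and $u_i^\eps$ satisfies \eqref{weak} with
$F=0$ and
$$
  J=J_i^\eps=D_iP^\eps r^\eps\big(\na(r^\eps u_i^\eps)-3u_i^\eps\na r^\eps\big),
  \quad i=1,\ldots,n.
$$
For \eqref{macro}, \eqref{ion}, the pair $(\Omega^\eps,P^\eps)$ is replaced by
$(\Omega,\Dh)$.
\end{definition}

\begin{theorem}[Nonlocal degeneracy]\label{thm2}
Let $u^0$ be measurable with $u_1^0,\ldots,u_{n+1}^0\ge0$, and let $(u^\eps)$ be
any family of weak solutions of \eqref{micro}, \eqref{ion}. Then there is a weak
solution $u$ of \eqref{macro}, \eqref{ion} such that, along a subsequence,
$\chi^\eps u_i^\eps\wto\theta u_i$ weakly* in $L^\infty(\Omega_T)$ and
$$
  \overline{u_{n+1}^\eps}\to u_{n+1},\quad
  \overline{r^\eps}\to u_{n+1}^{1/2},\quad
  \overline{r^\eps u_i^\eps}\to u_{n+1}^{1/2}u_i
  \quad\mbox{strongly in }L^p(\Omega_T),\ p<\infty.
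$$
\end{theorem}

This is \cite[Theorem 2]{JuPt19}. Here, no bound like \eqref{bound} is imposed.


\section{Proof of Theorem \ref{thm1}}\label{sec.thm1}

We first record that solutions obeying \eqref{bound} exist. The proof is given in
Appendix \ref{app.est}.

\begin{lemma}[A priori estimate]\label{lem.ex}
Let A1--A5 hold and let the initial entropy $\int_\Omega h(u^0)dx$ be finite. Then
for every $\eps>0$, problem \eqref{micro} has a weak solution such that
$$
  \sum_{i=1}^n\frac{\alpha d_0}{(s_i+1)^2}
  \|\na(u_i^\eps)^{s_i+1}\|_{L^2(\Omega_T^\eps)}^2
  \le e^{C_fT}\int_\Omega(1+h(u^0))\,dx.
$$
\end{lemma}

We say that $z^\eps\to z$ {\em strongly} if $(z^\eps)$ is uniformly bounded,
$z\in L^\infty(\Omega_T)$, and $\|z^\eps-z\|_{L^2(\Omega_T^\eps)}\to0$. In this
case, $\overline{z^\eps}\to z$ in $L^p(\Omega_T)$ for $p<\infty$ by
Lemma \ref{lem.ext}. Recall that $\chi^\eps\wto\theta$ weakly* in
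$L^\infty(\Omega)$. If $z^\eps\to z$ strongly and $z^\eps$ takes values in a
compact set $K$, then so does $z$, because
$$
  \theta\int_{\Omega_T}\operatorname{dist}(z,K)\,dxdt
  =\lim_{\eps\to0}\int_{\Omega_T^\eps}\operatorname{dist}(z,K)\,dxdt=0.
$$
By uniform continuity, $g(z^\eps)\to g(z)$ strongly for every $g\in C^0(K)$.

The next two lemmas concern a scalar equation and use no entropy structure.

\begin{lemma}[Compactness]\label{lem.comp}
Let $u^\eps:\Omega^\eps\times[0,T]\to[0,1]$ solve
$\pa_tu^\eps=\diver J^\eps+F^\eps$ in the sense of \eqref{weak}, where $J^\eps$
and $F^\eps$ are bounded in $L^2(\Omega_T^\eps)$. Then there are a subsequence and
$u:\Omega\times[0,T]\to[0,1]$ such that $\chi^\eps u^\eps(t)\wto\theta u(t)$ weakly
in $L^2(\Omega)$ for all $t$, and
\begin{equation}\label{key}
  \int_{\Omega_T^\eps}(u^\eps-u)z^\eps\,dxdt\to0
\end{equation}
whenever $(z^\eps)$ is bounded in $V^\eps$ or $z^\eps=z\in L^2(\Omega_T)$ is fixed.
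If $(u^\eps)^{s+1}$ is bounded in $V^\eps$ for some $s>-1$, then $u^\eps\to u$
strongly.
\end{lemma}

\begin{proof}
Choosing $\varphi\in H^1(\Omega)$ in \eqref{weak}, we see that
$\|\chi^\eps u^\eps(t_2)-\chi^\eps u^\eps(t_1)\|_{H^1(\Omega)'}
\le C|t_2-t_1|^{1/2}$. Bounded sets of $L^2(\Omega)$ are relatively compact in
$H^1(\Omega)'$. By the Arzel\`a--Ascoli theorem, a subsequence of
$(\chi^\eps u^\eps)$ converges in $C^0([0,T];H^1(\Omega)')$, and hence weakly in
$L^2(\Omega)$ for each $t$. We call the limit $\theta u$. Since
$0\le\chi^\eps u^\eps\le\chi^\eps$, we have $0\le u\le1$.

For each $t$, the function $\chi^\eps(u^\eps-u)(t)$ tends to zero weakly in
$L^2(\Omega)$ and thus in the norm of $H^1(\Omega)'$. Dominated convergence gives
\eqref{key} for fixed $z$. If $(z^\eps)$ is bounded in $V^\eps$, it gives, together
with Lemma \ref{lem.ext},
$$
  \bigg|\int_{\Omega_T^\eps}(u^\eps-u)z^\eps\,dxdt\bigg|
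  \le\|\chi^\eps(u^\eps-u)\|_{L^2(0,T;H^1(\Omega)')}
  \|\overline{z^\eps}\|_{L^2(0,T;H^1(\Omega))}\to0.
$$

For the last claim, we use \eqref{key} with $z^\eps=(u^\eps)^{s+1}$ and with
$z=u^{s+1}$:
\begin{equation}\label{mono}
  \int_{\Omega_T^\eps}(u^\eps-u)\big((u^\eps)^{s+1}-u^{s+1}\big)dxdt\to0.
\end{equation}
By compactness of $[0,1]^2$, there is for each $\delta>0$ a constant $C_\delta$
with $|a-b|^2\le\delta+C_\delta(a-b)(a^{s+1}-b^{s+1})$ for $a,b\in[0,1]$.
Therefore, $u^\eps\to u$ strongly.
\end{proof}

\begin{lemma}[Limit equation]\label{lem.flux}
In the situation of Lemma \ref{lem.comp}, let
$J^\eps=P^\eps\sum_jb_j^\eps\na z_j^\eps$ be a finite sum, where $(z_j^\eps)$ is
bounded in $V^\eps$ and $b_j^\eps\to b_j$, $z_j^\eps\to z_j$, $F^\eps\to F$
strongly. Then $z_j\in L^2(0,T;H^1(\Omega))$, and $u$ satisfies \eqref{weak} in
$\Omega$ with the source $F$ and the flux $J=\Dh\sum_jb_j\na z_j$.
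\end{lemma}

\begin{proof}
By Lemma \ref{lem.ext}, the extensions $\overline{z_j^\eps}$ are bounded in
$L^2(0,T;H^1(\Omega))$ and converge to $z_j$ in $L^2(\Omega_T)$. Thus
$z_j\in L^2(0,T;H^1(\Omega))$. It suffices to prove that
\begin{equation}\label{fluxlim}
  \chi^\eps J^\eps\wto\theta J\quad\mbox{weakly in }L^2(\Omega_T),
\end{equation}
for then we can pass to the limit in \eqref{weak} with a fixed
$\varphi\in H^1(\Omega)$ and divide by $\theta$.

Fix $k$. Let $\sigma$ be the periodic field that equals $P(e_k+\na w^k)$ in $Y_1$
and vanishes in $Y_0$, and let $\sigma^\eps(x)=\sigma(x/\eps)$. By \eqref{cell} and
\eqref{Dhom},
$$
  \diver\sigma^\eps=0\ \mbox{ in }\R^d,\qquad
  \sigma^\eps\wto\theta\Dh e_k\ \mbox{ weakly in }L^2(\Omega).
$$
Let $\phi,\psi\in C_0^\infty(\Omega_T)$, and let $\eps$ be so small that all cells
meeting their supports lie in $\Omega$. We test the equation with
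$\eps\phi(x,t)w^k(x/\eps)$. Every term is $O(\eps)$ unless the gradient falls on
$w^k$, so $\int_{\Omega_T^\eps}\phi J^\eps\cdot(\na w^k)(x/\eps)\,dxdt=O(\eps)$.
Adding this integral and using the symmetry of $P$, we obtain
\begin{equation}\label{test}
  \int_{\Omega_T^\eps}\phi J^\eps\cdot e_k\,dxdt
  =\sum_j\int_{\Omega_T^\eps}\phi b_j^\eps\,\sigma^\eps\cdot\na z_j^\eps\,dxdt
  +O(\eps).
\end{equation}
With $\psi$ in place of $\phi b_j^\eps$, the limit follows from an integration by
parts:
$$
  \int_{\Omega_T^\eps}\psi\,\sigma^\eps\cdot\na z_j^\eps\,dxdt
  =-\int_{\Omega_T}\overline{z_j^\eps}\,\sigma^\eps\cdot\na\psi\,dxdt
  \to\theta\int_{\Omega_T}\psi\,\Dh e_k\cdot\na z_j\,dxdt.
$$
Let $\psi$ be a mollification of $\phi b_j$. For any $M>0$, the error of the
replacement is at most
$$
  C\|(\phi b_j^\eps-\psi)\sigma^\eps\|_{L^2(\Omega_T^\eps)}
  \le CM\|\phi b_j^\eps-\psi\|_{L^2(\Omega_T^\eps)}
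  +C\|\sigma 1_{\{|\sigma|>M\}}\|_{L^2(Y)},
$$
with $C$ independent of $\eps$, $\psi$, and $M$. The error vanishes if we let first
$\eps\to0$, then $\psi\to\phi b_j$ in $L^2(\Omega_T)$, and finally $M\to\infty$.
Since $\Dh$ is symmetric, the right-hand side of \eqref{test} tends to
$\theta\int_{\Omega_T}\phi J\cdot e_k\,dxdt$. As $(\chi^\eps J^\eps)$ is bounded in
$L^2(\Omega_T)$, this proves \eqref{fluxlim}.
\end{proof}

The following lemma is needed only for the initial condition in the $L^2$ sense.
The argument is that of Alt and Luckhaus \cite{AlLu83}.

\begin{lemma}[Continuity in time]\label{lem.cont}
If $u$ satisfies \eqref{weak} and $v=u^{s+1}\in L^2(0,T;H^1(U))$ for some $s>-1$,
then $u\in C^0([0,T];L^2(U))$.
\end{lemma}

\begin{proof}
Let $p=s+2>1$ and $E(t)=p^{-1}\int_Uu(t)^pdx$. By \eqref{weak}, $u$ is weakly
continuous in $L^p(U)$, so $E$ is lower semicontinuous. Fix $t_1<t_2$ and redefine
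$u(t)=u(t_1)$ for $t<t_1$. By convexity,
$E(t)-E(t-\tau)\le\int_U(u(t)-u(t-\tau))v(t)dx$. We integrate over $(t_1,t_2)$,
divide by $\tau$, and let $\tau\to0$:
$$
  E(t_2)-E(t_1)\le\|\pa_tu\|_{L^2(t_1,t_2;H^1(U)')}\|v\|_{L^2(t_1,t_2;H^1(U))}.
$$
Reversing time gives the same bound for $E(t_1)-E(t_2)$. Thus $E$ is continuous.
By uniform convexity, $u$ is continuous in $L^p(U)$ and, being bounded, in
$L^2(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{bound}, the functions $z_j^\eps=(u_j^\eps)^{s_j+1}$ are bounded in
$V^\eps$. By A3 and A4, $J_i^\eps$ and $f_i(u^\eps)$ are bounded in
$L^2(\Omega_T^\eps)$. Lemma \ref{lem.comp}, applied to each component, yields a
subsequence such that $u^\eps\to u$ strongly. Hence $u$ takes values in
$\overline\dom$, and
$$
  z_j^\eps\to u_j^{s_j+1},\quad
  \widehat a_{ij}(u^\eps)\to\widehat a_{ij}(u),\quad
  f_i(u^\eps)\to f_i(u)\quad\mbox{strongly}.
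$$
Lemma \ref{lem.flux}, applied to the $i$th equation with
$b_j^\eps=\widehat a_{ij}(u^\eps)$, shows that $u$ is a weak solution of
\eqref{macro}. The continuity in time follows from Lemma \ref{lem.cont}.
\end{proof}

We finally compare \eqref{macro} with the limit system of \cite{JuPt19}. There, the
$m$th component of the flux $J_i$ is $\sum_{k,\ell}B_{mk}^{i\ell}(u)\pa_{x_k}u_\ell$
with
$$
  B_{mk}^{i\ell}(u)=\frac{(s_\ell+1)u_\ell^{s_\ell}}{|Y_1|}
  \sum_{j=1}^n\widehat a_{ij}(u)
  \int_{Y_1}P_m\big(\delta_{j\ell}\delta_{km}+\pa_{y_m}W_j^{k\ell}\big)dy,
$$
where $W^{k\ell}\in H^1_{\rm per}(Y_1;\R^n)$ has zero mean and solves
\begin{equation}\label{cellsys}
  \sum_{j=1}^n\widehat a_{ij}(u)\int_{Y_1}
  P\big(\delta_{j\ell}e_k+\na W_j^{k\ell}\big)\cdot\na\varphi\,dy=0
  \quad\mbox{for all }\varphi\in H^1_{\rm per}(Y_1),\ i=1,\ldots,n.
\end{equation}
As in Definition \ref{def1}, $(s_\ell+1)u_\ell^{s_\ell}\na u_\ell$ stands for
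$\na u_\ell^{s_\ell+1}$.

\begin{lemma}[The unit-cell system]\label{lem.cell}
For all $u\in\overline\dom$, system \eqref{cellsys} has the solution
$W_j^{k\ell}=\delta_{j\ell}w^k$, and every solution gives
$B_{mk}^{i\ell}(u)=a_{i\ell}(u)(\Dh)_{mk}$.
\end{lemma}

\begin{proof}
The solution of \eqref{cell} is unique and depends linearly on $e_k$. Therefore,
\eqref{cellsys} is equivalent to
$\sum_j\widehat a_{ij}(u)W_j^{k\ell}=\widehat a_{i\ell}(u)w^k$ for all $i$. Both
claims follow.
\end{proof}


\section{Proof of Theorem \ref{thm2}}\label{sec.thm2}

For the solutions constructed in \cite{ZaJu17}, the following bound comes with the
construction. To obtain it for every weak solution (compare
\cite[Appendix B]{JuPt19}), we use the chain rule of Lemma \ref{lem.chain}.

\begin{lemma}[Entropy estimate]\label{lem.ent}
For weak solutions of \eqref{micro}, \eqref{ion}, the functions $r^\eps$ and
$r^\eps u_i^\eps$ are bounded in $V^\eps$ uniformly in $\eps$.
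\end{lemma}

\begin{proof}
We omit the index $\eps$ on the solution and set $H_i=\na(ru_i)-3u_i\na r$. Since
$\sum_{i=1}^nu_i=1-r^2$, we have
$$
  \na r=-\frac12\sum_{i=1}^nH_i,\qquad \na(ru_i)=H_i+3u_i\na r,
$$
so it is enough to bound $H_i$ in $L^2(\Omega_T^\eps)$. The flux of $u_i$ is
$rD_iP^\eps H_i$, and that of $u_{n+1}$ is $-r\sum_iD_iP^\eps H_i$. We apply
Lemma \ref{lem.chain} to $u_1,\ldots,u_{n+1}$ with
$\Phi(a)=(a+\delta)\log(a+\delta)$, $0<\delta<1$, and add the results. The
oscillation of $\Phi$ on $[0,1]$ is at most $2$, which leads to
$$
  \sum_{i=1}^nD_i\int_{\Omega_T^\eps}P^\eps H_i\cdot\bigg(\frac{H_i}{u_i+\delta}
  +2\Big(\frac{u_i}{u_i+\delta}-\frac{u_{n+1}}{u_{n+1}+\delta}\Big)\na r\bigg)dxdt
  \le2(n+1)|\Omega|.
$$
We have $H_i=0$ a.e.\ on $\{u_i=0\}$ and $\na r=0$ a.e.\ on $\{u_{n+1}=0\}$. Hence,
by dominated convergence, the contribution of the term with $\na r$ vanishes as
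$\delta\to0$. Since $u_i\le1$, we conclude that
$d_0\sum_iD_i\|H_i\|_{L^2(\Omega_T^\eps)}^2\le2(n+1)|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem.ent}, the fluxes are bounded in $L^2(\Omega_T^\eps)$, so
Lemma \ref{lem.comp} applies to $u_1^\eps,\ldots,u_{n+1}^\eps$. The limits
$u_1,\ldots,u_{n+1}$ are nonnegative and sum to one. The last part of that lemma,
with $s=-1/2$, shows that $u_{n+1}^\eps\to u_{n+1}$ and
$r^\eps\to r=u_{n+1}^{1/2}$ strongly. Next, we integrate the identity
$$
  r^\eps(u_i^\eps-u_i)^2=(u_i^\eps-u_i)\,r^\eps u_i^\eps-(u_i^\eps-u_i)\,ru_i
  -(u_i^\eps-u_i)(r^\eps-r)u_i
$$
over $\Omega_T^\eps$. The first two terms on the right tend to zero by \eqref{key},
and the third one by the strong convergence of $r^\eps$. Since $0\le r^\eps\le1$,
it follows that $r^\eps u_i^\eps\to ru_i$ strongly. The flux
$$
  J_i^\eps=P^\eps\big(D_ir^\eps\,\na(r^\eps u_i^\eps)
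  -3D_i(r^\eps u_i^\eps)\,\na r^\eps\big)
$$
therefore has the form required in Lemma \ref{lem.flux}, and $u$ is a weak solution
of \eqref{macro}, \eqref{ion}.
\end{proof}


\appendix

\section{Extension from the perforated domain}\label{app.ext}

The following construction goes back to \cite{CiSa79}. If $Y_0=\emptyset$, then
$\overline z=z$.

\begin{lemma}\label{lem.ext}
There are linear extension operators $z\mapsto\overline z$ from $\Omega^\eps$ to
$\Omega$ such that
$$
  \|\overline z\|_{L^p(\Omega)}\le C\|z\|_{L^p(\Omega^\eps)}\quad(2\le p\le\infty),
  \qquad\|\na\overline z\|_{L^2(\Omega)}\le C\|\na z\|_{L^2(\Omega^\eps)},
$$
with $C$ independent of $\eps$. If $z^\eps\to z$ strongly in the sense of
Section \ref{sec.thm1}, then $\overline{z^\eps}\to z$ in $L^p(\Omega_T)$ for all
$p<\infty$.
\end{lemma}

\begin{proof}
Every bounded Lipschitz domain has a linear extension operator to $\R^d$ that is
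bounded on $H^1$ and on all $L^p$ spaces \cite[Chapter VI, Theorem 5]{Ste70}. Let
$S$ be this operator for $Y_1$, and let $\langle z\rangle$ be the mean over $Y_1$.
We fill each hole by the rescaled version of
$z\mapsto\langle z\rangle+S(z-\langle z\rangle)$. The estimates follow from the
Poincar\'e inequality in $Y_1$ and a summation over the cells. Since constants are
reproduced in each cell, $\overline g\to g$ uniformly for
$g\in C^0(\overline{\Omega}_T)$. Now
$$
  \|\overline{z^\eps}-z\|_{L^p(\Omega_T)}\le C\|z^\eps-g\|_{L^p(\Omega_T^\eps)}
  +\|\overline g-g\|_{L^p(\Omega_T)}+\|g-z\|_{L^p(\Omega_T)},
$$
and we let first $\eps\to0$ and then $g\to z$ in $L^p(\Omega_T)$.
\end{proof}


\section{Proof of Lemma \ref{lem.ex} and a chain rule}\label{app.est}

In this appendix, $\eps$ is fixed and $U=\Omega^\eps$. We use the
boundedness-by-entropy method of \cite{Jue15} with a Galerkin approximation of the
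entropy variable; see \cite{BPS22} for a related scheme.

\begin{proof}[Proof of Lemma \ref{lem.ex}]
By A2, $h''$ is invertible, so $(h')^{-1}:\R^n\to\dom$ is $C^1$ with a positive
definite Jacobian. Let $X_N\subset C^\infty(\overline U;\R^n)$ be increasing
finite-dimensional spaces whose union is dense in $H^1(U;\R^n)$, and let $\Pi_N$ be
the $L^2$ projection onto $X_N$. We look for $\mu(t)\in X_N$ such that
$u^N=(h')^{-1}(\mu)$ satisfies $\Pi_N(u^N+\mu/N)(0)=\Pi_Nu^0$ and, for all
$\varphi\in X_N$,
$$
  \frac{d}{dt}\int_U\Big(u^N+\frac{\mu}{N}\Big)\cdot\varphi\,dx
  =\int_U\Big(f(u^N)\cdot\varphi
  -\sum_{i,j}P^\eps a_{ij}(u^N)\na u_j^N\cdot\na\varphi_i\Big)dx.
$$
The map $\mu\mapsto\Pi_N(u^N+\mu/N)$ has a derivative $\ge I/N$ and is therefore a
$C^1$ diffeomorphism of $X_N$. Thus, Peano's theorem gives a local solution. Let
$E=\int_U(1+h(u^N)+|\mu|^2/(2N))dx$. The choice $\varphi=\mu=h'(u^N)$ and
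Assumptions A2 and A4 yield
$$
  \frac{dE}{dt}+\alpha d_0\sum_{i=1}^n\int_U(u_i^N)^{2s_i}|\na u_i^N|^2dx\le C_fE.
$$
At $t=0$, convexity gives
$\int_U(h(u^N)-h(u^0))dx\le\int_U\mu\cdot(u^N-u^0)dx=-\|\mu\|_{L^2(U)}^2/N$, so
$E(0)\le\int_\Omega(1+h(u^0))dx$. By Gronwall's lemma, the solution exists on
$[0,T]$, it satisfies the estimate of Lemma \ref{lem.ex}, and $\mu/N\to0$ in
$C^0([0,T];L^2(U))$ as $N\to\infty$.

By A3, the fluxes are bounded in $L^2(U_T)$. Hence the functions
$t\mapsto\int_U(u^N+\mu/N)\cdot\varphi\,dx$ are equicontinuous for each
$\varphi\in\bigcup_NX_N$. A diagonal argument yields a subsequence with
$u^N(t)\wto u(t)$ weakly in $L^2(U)$ for all $t$, and thus $u^N\to u$ in
$L^2(0,T;H^1(U)')$. This implies \eqref{mono} for each component, so $u^N\to u$ in
$L^2(U_T)$. Then $\widehat a_{ij}(u^N)$ and $f(u^N)$ converge boundedly in measure,
and $\na(u_j^N)^{s_j+1}\wto\na u_j^{s_j+1}$ weakly in $L^2(U_T)$. The limit is a
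weak solution, and the estimate persists by weak lower semicontinuity.
\end{proof}

In the ion model, $u_i$ need not belong to $H^1$. The next lemma justifies the test
function $\Phi'(u_i)$ by a commutator estimate in the spirit of DiPerna and Lions
\cite{DiLi89}.

\begin{lemma}[Chain rule]\label{lem.chain}
Let $u$ and $r$ take values in $[0,1]$ with $r,ru\in L^2(0,T;H^1(U))$, and let
$\pa_tu=\diver(rG)$ hold in the sense of \eqref{weak}, where $G\in L^2(U_T;\R^d)$.
Then, for $\Phi\in C^2([0,1])$,
$$
  \int_U\big(\Phi(u(0))-\Phi(u(T))\big)dx
  =\int_{U_T}\Phi''(u)\,G\cdot\big(\na(ru)-u\na r\big)dxdt.
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the centered Gaussian density with covariance $\kappa^2I$. On $\R^d$,
we define
$$
  m=\rho*1_U>0,\qquad u_\kappa=\frac{\rho*(1_Uu)}{m},\qquad
  z_\kappa=\rho*\Phi'(u_\kappa).
$$
We test the equation with $\rho(\cdot-y)$, multiply by $\Phi'(u_\kappa(y,t))$, and
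integrate over $y$ and $t$:
\begin{equation}\label{reg}
  \int_{\R^d}m\big(\Phi(u_\kappa(0))-\Phi(u_\kappa(T))\big)dy
  =\int_{U_T}G\cdot r\na z_\kappa\,dxdt.
\end{equation}
As $\kappa\to0$, we have $m\to1_U$ in $L^1(\R^d)$ and $u_\kappa(t)\to u(t)$ a.e.\
in $U$. So the left-hand side has the desired limit, and $z_\kappa\to\Phi'(u)$ in
$L^2(U_T)$.

We claim that $r\na z_\kappa$ is bounded in $L^2(U_T)$. Since $\int\na\rho\,dy=0$
and $\int|\na\rho|^2/\rho\,dy=d/\kappa^2$, the Cauchy--Schwarz and Jensen
inequalities give, for $x\in U$,
\begin{align*}
  |\na z_\kappa(x)|^2
  &\le\frac{C}{\kappa^2}\int_{\R^d}\rho(x-y)|u_\kappa(y)-u(x)|^2dy\\
  &\le\frac{C}{\kappa^2}\int_{\R^d}\int_U\frac{\rho(x-y)\rho(x'-y)}{m(y)}
  |u(x')-u(x)|^2dx'dy.
\end{align*}
Let $g\in L^2(0,T;H^1(\R^d;\R^2))$ be an extension of $(r,ru)$. From
$r(x)(u(x')-u(x))=(ru)(x')-(ru)(x)-u(x')(r(x')-r(x))$, we get
$$
  r(x)|u(x')-u(x)|\le2|g(x')-g(x)|\le2|g(x')-g(y)|+2|g(x)-g(y)|.
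$$
After integration over $x\in U$, the factor $m(y)$ cancels in both terms, and
$$
  \int_Ur^2|\na z_\kappa|^2dx
  \le\frac{C}{\kappa^2}\int_{\R^d}\int_{\R^d}\rho(x-y)|g(x)-g(y)|^2dxdy
  \le C\|\na g\|_{L^2(\R^d)}^2.
$$
This proves the claim. Consequently, weakly in $L^2(U_T)$,
$$
  r\na z_\kappa=\na(rz_\kappa)-z_\kappa\na r\wto\na(r\Phi'(u))-\Phi'(u)\na r
  =\Phi''(u)\big(\na(ru)-u\na r\big).
$$
For the last identity, differentiate $(r+\eta)\Phi'(ru/(r+\eta))$ and let
$\eta\to0$, using $\na r=\na(ru)=0$ a.e.\ on $\{r=0\}$. The limit $\kappa\to0$ in
\eqref{reg} gives the result.
\end{proof}


\section{Examples concerning the hypotheses of Theorem \ref{thm1}}\label{app.ex}

This appendix is not used in the proofs. We give two systems that satisfy
Assumptions A1--A6 as worded in \cite{JuPt19}, with a bounded entropy and
$A\in C^0(\overline\dom)$, and for which the conclusion of Theorem \ref{thm1}
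fails. Let $\Omega=(0,1)$, $Y_0=\emptyset$, $P=1$, and $T=3$. The systems consist of
blocks whose entropies are added.

Let $h_0$ be given on $(0,1)$ by $1/h_0''(a)=\min\{1,4a,4(1-a)\}$. A spatially
constant component with entropy $h_0$, diffusivity $1/h_0''$, exponent $0$, and a
suitable compactly supported reaction term equals $1/4+t/6$. It serves as a clock,
so we may let the other reaction terms depend continuously on $t$.

For the main block, let $\rho_1=u_2-u_1^2$, $\rho_2=u_1-u_2^2$, and
$$
  L=\{\rho_1>0,\ \rho_2>0\},\quad h_L=2-\sqrt{\rho_1}-\sqrt{\rho_2},\quad
  A_L=(h_L'')^{-1}\operatorname{diag}(u_1^2,1).
$$
Then $|h_L'|\to\infty$ at $\pa L$ and $h_L''\ge c(\rho_1^{-1/2}+\rho_2^{-1/2})I$.
Hence A1--A3 and A6 hold with $(s_1,s_2)=(1,0)$, and all $\widehat a_{ij}$ vanish on
$\pa L$. We choose
$$
  f_L=-\beta(t)\frac{(u_1,u_2)}{\sqrt{u_1+u_2}}
  +2\gamma'(t)\zeta(u_1)\sqrt{u_1}\,(1,2u_1).
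$$
Here, $\beta\ge0$ is continuous and supported in $[0,1]$ with integral $2$. The
function $\gamma\in C^1$ is nondecreasing, equals $-1$ on $[0,1]$, and vanishes
exactly on $[2,3]$. The cutoff $\zeta\ge0$ equals $1$ on $[0,1/16]$ and $0$ on
$[1/4,1]$. We have $(u_1,u_2)\cdot\rho_i'\le\rho_i\le u_1+u_2$ and, on the support
of $\zeta$, $(1,2u_1)\cdot\rho_i'\ge0$. Thus $f_L\cdot h_L'\le\beta$, which gives
A4. For any smooth $\lambda:\overline\Omega\to[0,1/4]$, the function
\begin{align*}
  &u_1=u_2=\frac12\Big(1-\frac12\int_0^t\beta\,d\tau\Big)^2&&\mbox{for }t\le1,\\
  &u_1=(\gamma(t)+\lambda(x))_+^2,\quad u_2=u_1^2&&\mbox{for }t\ge1
\end{align*}
solves $\pa_tu=f_L$ and has zero flux. It is therefore a weak solution with initial
datum $(1/2,1/2)\in L$.

\subsection*{The bound \eqref{bound} cannot be dropped}
Take $\lambda=\frac14\sin^2(x/\eps)$. Then $u_1^\eps=\frac1{16}\sin^4(x/\eps)$ for
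$t\ge2$, and no subsequence converges strongly.

\subsection*{Boundedness of $\widehat a_{ij}$ is not enough}
Take two main blocks $(u_1,u_2)$ and $(u_3,u_4)$, with
$\lambda^4=\eps(2+\sin(x/\eps))$ and $\lambda^4=\eps(2+\cos(x/\eps))$,
respectively. Add a component $u_5$ with entropy $h_0$, exponent $0$, initial datum
$1/2$, no reaction, and the flux
$$
  J_5=\frac{\pa_xu_5+\kappa G}{h_0''(u_5)},\qquad
  G=\frac{u_3^2}{u_1^2+u_3^2}\,\pa_x(u_1^2),\qquad0<\kappa<1.
$$
Assumptions A2 and A6 still hold, and $a_{51}$ is continuous on $\overline\dom$ with
$|a_{51}|\le Cu_1$, but $\widehat a_{51}$ is discontinuous at $u_1=u_3=0$. We have
$|\pa_x(u_1^\eps)^2|\le1$ and $|\pa_x(u_3^\eps)^2|\le1$, and so $|G^\eps|\le1$. For
small $\kappa$, the solution of the linear equation
$\pa_tu_5^\eps=\pa_x(\pa_xu_5^\eps+\kappa G^\eps)$ with no-flux condition stays in
$[1/4,3/4]$, where $h_0''=1$, and is bounded in $L^2(0,T;H^1(\Omega))$. Thus we have
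weak solutions obeying \eqref{bound}. However, $G^\eps\wto G_01_{\{t>2\}}$ weakly,
where
$$
  G_0=\frac1{2\pi}\int_0^{2\pi}\frac{(2+\cos y)\cos y}{4+\sin y+\cos y}\,dy
  =1-\frac{\sqrt{14}}{4}\neq0.
$$
The limit $u_1$ is spatially constant, so \eqref{macro} prescribes the flux
$\pa_xu_5$ for $u_5$, whereas the actual limit flux is
$\pa_xu_5+\kappa G_01_{\{t>2\}}$. The test function $\varphi=x$ shows that
\eqref{weak} cannot hold with both fluxes.


\end{document}
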